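# Stable Contest Networks: An Exact Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study limited farsighted pairwise stability in the contest network formation game of Huremović (2021). The main result of that paper is that a non-empty stable network must be complete multipartite, with classes of distinct sizes. We show that a graph is stable for some admissible technology and cost if and only if it is complete multipartite with class sizes that differ pairwise by at least two. We then find the sharp bound on the curvature of the technology that excludes three or more classes. It covers all concave Tullock technologies, with any admissible cost and any likelihood of a draw. Finally, for the lottery contest with quadratic cost, we list all stable networks for every population size.

**Key Words:** network formation; contest; limited farsightedness; complete multipartite graph.

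**JEL:** D85; D74; C72.

## 1 Introduction

One party is enough to start a lawsuit or a war, but both must agree to end it. A party with many opponents is also an easy target, because its resources are stretched. Huremović (2021) builds a model of network formation on these two observations. Identical players choose their opponents and their efforts, and a player who opens a contest expects the target to defend herself.

The main theorem of that paper (Proposition 3) says that a non-empty stable network is complete $M$-partite, with stronger classes strictly larger than weaker ones. The strongest class consists of *attackers*, the weakest of *victims*, and any others of *hybrids*. This condition is only necessary. Whether hybrids ever occur is left open, although numerical evidence is reported against three classes in the *benchmark* of linear technology, quadratic cost and no draws. For two classes in the benchmark, Proposition 4 there gives a threshold $v^*$ on the number of victims, located only within $[1,\frac n2-\frac{n}{2\sqrt5}]$.

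We obtain three results.

First, we determine exactly which graphs can be stable. Class sizes must differ by at least two, and every complete multipartite graph with this property is stable for suitable primitives. In particular, hybrids do occur. The earlier assumption that guarantees interior efforts is not needed.

Second, we identify the curvature of the technology that hybrids require. If a curvature index is at most $\Gamma^*\approx3.74$, every non-empty stable network is complete bipartite, whatever the cost, the likelihood of a draw and the population size. The constant is optimal. Concave Tullock technologies have index at most $2$, so the numerical conjecture holds far beyond the benchmark.

Third, we solve the benchmark. For $n\ge3$ players, the non-empty stable graphs are exactly the graphs $K_{n-v,v}$ with
$$1\le v\le \frac n2-\sqrt{\frac{n(n-2)}8}.$$

### 1.1 Related work

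Franke and Öztürk (2015) introduce the contest game on a fixed network and solve it on complete bipartite graphs. Xu, Zenou and Zhou (2022) treat uniqueness and comparative statics on general conflict structures. Sun, Xu and Zhou (2023) show that the curvature of the technology governs the effects of effort discrimination on a fixed network. The contest with draws follows Nti (1997), and our rewriting of it below is the noise specification of Amegashie (2006).

The stability concept descends from Jackson and Wolinsky (1996) and Bloch and Dutta (2009). Hiller (2017) obtains mutually hostile groups in a formation game without effort choices.

The closest work is Huremović (2021), from which we take the model, the stability concept and the ranking of players by total effort. References to its numbered results are to the arXiv version dated May 2020. Our proofs do not rely on those results.

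Section 2 presents the model and Section 3 the results. Section 4 discusses their relation to the earlier analysis, and Section 5 concludes. Proofs are in Appendix A.

## 2 Model

### 2.1 Setup

Each player $i\in N=\{1,\dots,n\}$ chooses an effort $s_{ij}\ge0$ against every $j\ne i$. Her total effort is $w_i=\sum_j s_{ij}$, and her payoff is
$$\pi_i=\sum_{j\ne i}R(s_{ij},s_{ji})-c(w_i),\qquad R(x,y)=\frac{\phi(x)-\phi(y)}{\phi(x)+\phi(y)+r},$$
with $R(0,0)=0$. The parameter $r\ge0$ measures the likelihood of a draw. Primitives are *admissible* if they satisfy the following assumptions, which we maintain throughout.

**Assumption 1.** The technology $\phi$ is continuous, strictly increasing and concave on $[0,\infty)$, is twice differentiable on $(0,\infty)$, and has $\phi(0)=0$.

**Assumption 2.** The cost $c$ is twice continuously differentiable, strictly increasing and strictly convex, with $c(0)=0$.

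Players $i$ and $j$ are *linked* if $s_{ij}+s_{ji}>0$. We write $N_i$ for the set of players linked to $i$.

### 2.2 Stable networks

A *deviation* of $i$ is a new effort vector $s_i'$. Each $k\notin N_i$ with $s'_{ik}>0$ keeps her other efforts fixed and replies with the unique maximizer of
$$y\mapsto R(y,s'_{ik})-c(w_k+y),\qquad y\ge0.$$
Player $i$ evaluates the deviation given these replies. Her existing opponents do not react.

**Definition 1** (Huremović, 2021). A network is *limited farsighted pairwise stable*, or *stable*, if both of the following hold.

- **(U)** No player has a deviation that strictly raises her payoff.
- **(B)** There is no link $ij$ and pair of deviations with $s'_{ij}=s'_{ji}=0$ that leaves both $i$ and $j$ at least as well off.

A graph is stable if it is the graph of links of a stable network. A deviation in (B) may also reallocate effort and open any number of new contests.

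## 3 Analysis

### 3.1 Preliminary considerations

Write $\lambda_i=c'(w_i)$. We say that $i$ *beats* $j$ if $s_{ij}>s_{ji}$.

**Lemma 1.** *In a stable network:*

1. *For every link $ij$, the effort $s_{ij}$ is the unique maximizer of $R(x,s_{ji})-\lambda_ix$ over $x\ge0$.*
2. *On every link one player beats the other. If $i$ beats $j$, then $w_i<w_j$, and $i$ is strictly worse off after any deviation in which the link $ij$ is ended.*
3. *If $i$ and $j$ are both linked to $l$ and $w_i\le w_j$, then $s_{il}\ge s_{jl}$.*

For interior efforts, these comparisons go back to Franke and Öztürk (2015) and Huremović (2021). A lower total effort thus means a stronger player. We group players with equal totals into classes $W_1,\dots,W_M$, in increasing order of total effort, and put $m_k=|W_k|$.

### 3.2 Stable networks

A winner can make peace and redirect her effort to a new target. That target must finance her defense on top of her current total. Keeping track of this extra effort sharpens Lemma 1 of Huremović (2021), which uses the same deviation.

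**Lemma 2.** *In a stable network, suppose that $i$ beats $j$ and that $k\ne i$ is not linked to $i$. Then $w_k+s_{ji}<w_j$.*

The next lemma says that a contest worth keeping for one player is worth starting for anyone at least as strong. Its proof transfers the contest between the two players and adds up their gains.

**Lemma 3.** *In a stable network, if $j$ beats $k$ and $w_i\le w_j$, then $i$ is linked to $k$.*

Lemma 3 yields the multipartite structure. Lemma 2, applied to a member of the winner's own class, yields the gaps between class sizes. There are no further restrictions.

**Proposition 1.**

1. *For all admissible primitives, the empty network is stable. A non-empty stable network is complete $M$-partite with parts $W_1,\dots,W_M$, both efforts on every link are positive, and*
$$m_k\ge m_{k+1}+2\qquad(k=1,\dots,M-1).$$
2. *Let $\phi(x)=1-e^{-x}$ and $r\ge0$. Every complete multipartite graph whose part sizes differ pairwise by at least two is stable for some admissible cost.*

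Regard the empty graph as having one part. The first Rogers–Ramanujan identity says that the partitions of $n$ into parts differing by at least two are as numerous as the partitions of $n$ into parts congruent to $\pm1$ modulo $5$ (Andrews, 1976). Since $1+3+\dots+(2M-1)=M^2$, we obtain the following.

**Corollary 1.** *Up to isomorphism, the number of graphs on $n$ players that are stable for some admissible primitives equals the number of partitions of $n$ into parts congruent to $\pm1$ modulo $5$. The largest possible number of classes is $\lfloor\sqrt n\rfloor$.*

### 3.3 The number of classes

Define the curvature index
$$\Gamma(\phi)=\sup_{x>0}\left\{\frac{2x\phi'(x)}{\phi(x)}-\frac{x\phi''(x)}{\phi'(x)}\right\}.$$
It bounds the elasticity with which marginal revenue falls in own effort. For $\gamma>1$ let $t(\gamma)=\gamma^{1/(\gamma-1)}$, a strictly decreasing function. Define $\Gamma^*$ by
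$$t(\Gamma^*)=\tau:=\frac{1+\sqrt5}2.$$
Since $t(4)<\tau<t(3)$, we have $3<\Gamma^*<4$. Numerically, $\Gamma^*\approx3.74$.

To see informally why the golden ratio appears, consider three large classes and nearly even contests. A contest is worth keeping only if the winner spends more than $t=t(\Gamma(\phi))$ times what the loser spends. The loser nevertheless has the larger total, so the degrees satisfy $d_2>td_1$ and $d_3>td_2$. In a complete tripartite graph $d_3<d_1+d_2$, which forces $t^2<1+t$. The next result shows that this threshold remains exact for finite classes and uneven contests.

**Proposition 2.**

1. *If $\Gamma(\phi)\le\Gamma^*$, then for every admissible $c$, every $r\ge0$ and every $n$, each non-empty stable network is complete bipartite.*
2. *For $\gamma\ge2$, the technology $\phi_\gamma(x)=1-(1+x)^{1-\gamma}$ has index $\gamma$. Suppose that $M\ge2$ and*
$$\sum_{i=1}^{M-1}\bigl(1-t(\gamma)^{-i}\bigr)<1.\tag{1}$$
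*Then for every $r\ge0$ and all large $n$, there is an admissible cost for which a network with $M$ classes is stable under $\phi_\gamma$. For $M=3$, condition (1) is exactly $\gamma>\Gamma^*$.*

A Tullock technology $x^\beta$ with $0<\beta\le1$ has index $1+\beta$, and $x/(1+x)$ has index $2$. Every technology with $x\phi'(x)$ non-decreasing, such as $\log(1+x)$, has index at most $3$. None of these admits hybrids.

### 3.4 The benchmark

**Proposition 3.** *Let $\phi(x)=x$, $c(x)=x^2$ and $r=0$. A non-empty graph is stable if and only if it is $K_{a,v}$ with $a>v\ge1$, $a+v=n$ and*
$$8av\le n(n+2).$$
*For $n\ge3$, these are the graphs $K_{n-v,v}$ with $1\le v\le \frac n2-\sqrt{n(n-2)/8}$.*

For example, one, two and three victims require at least $3$, $10$ and $15$ attackers, respectively. The largest stable share of victims tends to $(2-\sqrt2)/4\approx0.146$. The earlier upper bound was about $0.276$.

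## 4 Discussion

We prove the multipartite structure from the beginning for two reasons. First, Huremović (2021) assumes $\phi'(0)=\infty$ or $r\to0$ in order to obtain interior efforts, whereas here interiority follows from stability. Second, in the second case of the proof of Lemma 3 there, a lower bound on a subtracted term is used where an upper bound is needed. Our Lemma 3 replaces that step.

Sufficiency also requires control of deviations that end a contest and attack the deviator's own class. The earlier proof for bipartite graphs checks (B) only for deletion followed by reallocation. The additional deviations matter in general, since they produce the gap of two in Proposition 1. The proof of Proposition 3 shows that they do not move the threshold in the benchmark.

## 5 Conclusion

We have determined the graphs that can be stable, the optimal curvature bound that excludes hybrids, and all stable networks in the benchmark. The constructions in Propositions 1 and 2 choose the cost to suit the graph, and we do not list the stable class sizes for every fixed cost. We also leave open whether (1) is necessary for $M\ge4$ classes among technologies of index at most $\gamma$.

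## Appendix A: Proofs

### Notation

Put $\psi=\phi+r/2$ and $\chi=\psi'/\psi$. The function $\chi$ is positive and strictly decreasing, and
$$R(x,y)=\frac{\psi(x)-\psi(y)}{\psi(x)+\psi(y)}=-R(y,x).$$
If $\psi(y)>0$, then $R(\cdot,y)$ is strictly increasing and strictly concave, with derivative
$$R_1(x,y)=\frac{2\psi(y)\psi'(x)}{(\psi(x)+\psi(y))^2}=\kappa(x,y)\chi(x),\qquad \kappa=\frac{1-R^2}2.\tag{2}$$
Derivatives at zero are one-sided. For $x>y$, concavity gives $\psi(x)-\psi(y)\le\psi'(y)(x-y)$, and hence
$$R(x,y)\bigl(1+R(x,y)\bigr)\le R_1(y,x)\,(x-y).\tag{3}$$

### Proofs of Claims from Sections 3.1 and 3.2

**Proof of Lemma 1.** If $r=0$, both efforts on a link are positive, because a player facing zero effort would gain by halving her own. So $\psi(s_{ji})>0$ on every link, for any $r$. By (U), $R_1(s_{ij},s_{ji})\le\lambda_i$, with equality if $s_{ij}>0$. Strict concavity gives part 1.

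If $s_{ij}=s_{ji}>0$, both players gain from ending the link, contrary to (B). If $s_{ij}>s_{ji}$, then
$$\lambda_i=\kappa\chi(s_{ij})<\kappa\chi(s_{ji})\le\lambda_j,$$
so $w_i<w_j$. Player $j$ has negative revenue from the link and gains from simply ending it. By (B), player $i$ must lose from every deviation in which it is ended. This proves part 2.

For part 3, let $x=s_{il}$, $x'=s_{jl}$, $y=s_{li}$ and $y'=s_{lj}$. By part 1, player $l$ cannot gain by interchanging $y$ and $y'$. Since $R$ is antisymmetric,
$$R(x,y')+R(x',y)\ge R(x,y)+R(x',y').\tag{4}$$
If $x<x'$, part 1 gives $R(x,y)-\lambda_ix>R(x',y)-\lambda_ix'$ and $R(x',y')-\lambda_jx'>R(x,y')-\lambda_jx$. Adding these to (4) yields $(\lambda_j-\lambda_i)(x-x')>0$, a contradiction. ∎

**Proof of Lemma 2.** Suppose that $w_k+s_{ji}\ge w_j$. Let $i$ end the link $ij$ and attack $k$ with effort $s_{ij}$. Since
$$R_1(s_{ji},s_{ij})\le c'(w_j)\le c'(w_k+s_{ji}),$$
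the reply of $k$ is at most $s_{ji}$. Player $i$ has the same cost and at least the same revenue as before. This contradicts Lemma 1(2). ∎

**Proof of Lemma 3.** Suppose that $i$ is not linked to $k$. Then $i\ne j$, and $i\ne k$ because $w_k>w_j$.

We first show that $N_i\subseteq N_j\setminus\{k\}$. If $i$ beats $l$, Lemma 2 gives $w_l>w_k>w_j$. Lemma 2 applied to the link $jk$ then gives $l\in N_j$. If $l$ beats $i$, then $w_l<w_i\le w_j$, and Lemma 2 applied to the link $li$ gives $l\in N_j$.

Put $\sigma=s_{jk}$, $\zeta=\min\{\sigma,w_j-w_i\}$ and $T=\sum_{l\in N_i}s_{jl}\le w_j-\sigma$. There is $\theta\in[0,1]$ with
$$\theta(w_i-T)=\sigma-\zeta.$$
Indeed, either $\sigma-\zeta=0$, or $0<\sigma-\zeta=w_i-(w_j-\sigma)\le w_i-T$.

Consider two separate deviations.

- Player $i$ attacks $k$ with effort $\sigma$, and uses $(1-\theta)s_{il}+\theta s_{jl}$ against each $l\in N_i$.
- Player $j$ ends the link $jk$, uses $(1-\theta)s_{jl}+\theta s_{il}$ against each $l\in N_i$, and changes nothing else.

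Their new totals are $w_i+\zeta$ and $w_j-\zeta$. Since $0\le\zeta\le w_j-w_i$ and $c$ is convex, the sum of their costs does not rise. For each $l\in N_i$, concavity and (4) show that the sum of their revenues against $l$ does not fall. Finally, $R_1(s_{kj},\sigma)\le c'(w_k)$, so $k$ replies to $i$ with at most $s_{kj}$. Thus $i$ earns from $k$ at least what $j$ gives up.

The two gains therefore have a non-negative sum. But the gain of $i$ is non-positive by (U), and the gain of $j$ is negative by Lemma 1(2). ∎

**Proof of Proposition 1(1).** In the empty network, a player attacked with effort $z$ can secure $-c(z)$ by matching it. Her reply $y$ therefore satisfies $R(z,y)\le c(z)$. Since $c$ is superadditive, no set of attacks is profitable, and the empty network is stable.

Now take a non-empty stable network. By Lemma 1(2), there are no links within a class. Suppose that some $i,j$ with $w_i<w_j$ are not linked, and choose such a pair with $w_i$ minimal. Let $l\in N_j$.

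- If $j$ beats $l$, then $l\in N_i$ by Lemma 3.
- If $l$ beats $j$, then $w_l<w_i$, since otherwise Lemma 3 would link $i$ to $j$. So $l\in N_i$ by minimality.

Hence $N_j\subseteq N_i$, and Lemma 1(3) gives $w_j\le w_i$, a contradiction. The network is complete $M$-partite.

By parts 3 and 1 of Lemma 1, efforts depend only on the classes of the two opponents. From now on, $x_{kl}$ denotes the effort of a member of $W_k$ against a member of $W_l$, and $w_k,\lambda_k$ refer to class $k$. For $k<l$,
$$0<w_l-w_k=m_kx_{lk}-m_lx_{kl}-\sum_{h\ne k,l}m_h(x_{kh}-x_{lh}).$$
Every term of the sum is non-negative, and $x_{kl}>x_{lk}$. Hence $x_{lk}>0$ and $m_k>m_l\ge1$.

A member of $W_k$ thus has a classmate, to whom she is not linked. Lemma 2 gives $w_l-w_k>x_{lk}$, that is,
$$(m_k-1)x_{lk}>m_lx_{kl}+\sum_{h\ne k,l}m_h(x_{kh}-x_{lh}).\tag{5}$$
In particular $m_k-1>m_l$. ∎

The constructions rest on the following sufficient condition.

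**Lemma 4.** *Fix $\phi$, $r$, sizes $m_1,\dots,m_M$ and numbers $z_1>\dots>z_M>0$, and put $\lambda_k=\chi(z_k)/2$. Let positive efforts $x_{kl}$ satisfy $R_1(x_{kl},x_{lk})=\lambda_k$ for all $k\ne l$, and put $w_k=\sum_{l\ne k}m_lx_{kl}$. Suppose that*
$$R(x_{kl},x_{lk})>\lambda_kx_{kl}\quad(k<l),\qquad w_{k+1}>w_k+z_k\quad(k<M).\tag{6}$$
*Then the complete multipartite network with these efforts is stable for some admissible cost.*

**Proof.** Choose $\eta\in(0,1)$ so small that $(1+\eta)\lambda_k<\lambda_{k+1}$ for $k<M$, and $(1-\eta)\chi(\eta/\lambda_k)>2\lambda_k$ for all $k$. This is possible because $\chi$ is strictly decreasing. By (6), there is a positive, strictly increasing, continuously differentiable function $c'$ with
$$c'(w_k)=\lambda_k,\qquad c'(w_k+z_k)=(1+\eta)\lambda_k.$$
Let $c$ be its integral from zero.

For a player in part $k$, call $R(x,y)-\lambda_kx$ the *surplus* of a contest in which she uses $x$ against $y$. By convexity of $c$, her gain from a deviation is at most the change in her total surplus. Changing her effort in an existing contest cannot raise its surplus. Ending a contest with a weaker player removes a strictly positive surplus. So (U) and (B) both follow if new contests never have positive surplus.

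A new opponent belongs to part $k$. Let $y$ be her reply to an effort $x>0$. Since $R_1(z_k,x)\le\chi(z_k)/2=\lambda_k$, we have $y\le z_k$, and so
$$R_1(y,x)\le(1+\eta)\lambda_k.$$
Suppose that $P:=R(x,y)>\lambda_kx$. Then $x>y$, and (3) gives $P(1+P)\le(1+\eta)\lambda_kx<(1+\eta)P$. Hence $P<\eta$ and $y<x<\eta/\lambda_k$. By (2),
$$R_1(y,x)>\tfrac12(1-\eta^2)\chi(\eta/\lambda_k)>(1+\eta)\lambda_k,$$
a contradiction. ∎

**Lemma 5.** *Consider a complete multipartite graph with $M\ge2$ parts and degrees $d_k=n-m_k$, and let $r\ge0$. The graph is stable for some admissible cost in each of the following cases:*

- *$\phi(x)=1-e^{-x}$, and $d_{k+1}>d_k+1$ for all $k<M$;*
- *$\phi=\phi_\gamma$ with $\gamma\ge2$, and $d_{k+1}>t(\gamma)(d_k+1)$ for all $k<M$.*

**Proof.** Put $t=1$ in the first case and $t=t(\gamma)$ in the second. Choose positive numbers $\zeta_k$ with
$$t<\frac{\zeta_k}{\zeta_{k+1}}<\frac{d_{k+1}}{d_k+1}.$$
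Set $z_k=\zeta_kZ$ and $\lambda_k=\chi(z_k)/2$, and let $Z\to\infty$.

For $q\in[\frac12,1]$ and large $Z$, define $X_k(q)$ by $\chi(X_k(q))=\chi(z_k)/q$. These functions are continuous and tend to infinity uniformly in $q$. Since $\psi$ is bounded, $R(X_k(q),X_l(q))\to0$ uniformly. For each $k<l$, the intermediate value theorem therefore gives a solution of
$$q=1-R(X_k(q),X_l(q))^2,$$
and this solution tends to $1$. Put $x_{kl}=X_k(q)$ and $x_{lk}=X_l(q)$. By (2), these efforts satisfy the equations of Lemma 4.

For all $k\ne l$ we have $\phi'(x_{kl})/\phi'(z_k)\to1$. For both technologies this implies $x_{kl}/Z\to\zeta_k$. Thus $w_k/Z\to d_k\zeta_k$, and the second condition in (6) holds for large $Z$. For $k<l$,
$$\frac{R(x_{kl},x_{lk})}{\lambda_kx_{kl}}\sim\frac{\phi(x_{kl})-\phi(x_{lk})}{x_{kl}\,\phi'(x_{kl})}.$$
In the first case the right side equals $(e^{x_{kl}-x_{lk}}-1)/x_{kl}$, which tends to infinity. In the second it tends to $\bigl((\zeta_k/\zeta_l)^{\gamma-1}-1\bigr)/(\gamma-1)>1$. So Lemma 4 applies for large $Z$. ∎

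**Proof of Proposition 1(2).** The case of one part is the empty network. Otherwise, order the parts by decreasing size. Then $d_{k+1}\ge d_k+2$, and the first case of Lemma 5 applies. ∎

### Proofs of Claims from Section 3.3

**Proof of Proposition 2(1).** Put $\gamma=\Gamma^*$. Since $\psi\ge\phi$, logarithmic differentiation shows that
$$x^\gamma R_1(x,y),\qquad x^\gamma\psi'(x)/\psi(x)^2,\qquad x^\gamma\chi(x)\tag{7}$$
are non-decreasing in $x>0$, for each $y>0$. Define $J(u)=\int_1^u s^{\gamma-2}\,ds$. Then $J(\tau)=1$.

Suppose that a stable network has $M\ge3$ classes. Write
$$A=x_{12},\quad B=x_{21},\quad C=x_{23},\quad D=x_{32},\quad E=x_{31}.$$
These efforts are positive, and $m_2\ge3$. Lemma 1 gives $A>B\ge E$, $A\ge D$ and $x_{13}\ge C>D$.

*Step 1: two comparisons.* We claim that
$$E\le D,\qquad\kappa(x_{13},E)\le\kappa(A,B).\tag{8}$$
By (2), $R_1(x,y)$ decreases in $y$ for $y\ge x$. So $E>D$ would give
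$$\lambda_3=R_1(E,x_{13})<R_1(D,x_{13})\le R_1(D,C)=\lambda_3.$$
If the second claim failed, the equality $\kappa(x_{13},E)\chi(x_{13})=\lambda_1=\kappa(A,B)\chi(A)$ would give $x_{13}>A$. Then $R(x_{13},E)>R(A,B)>0$, so $\kappa(x_{13},E)<\kappa(A,B)$, a contradiction.

*Step 2: total efforts.* Put $A'=m_2A/(m_2-1)$ and $B'=B+C/m_1$. Inequality (5), for the pairs $(1,2)$ and $(2,3)$, gives $m_1B>(m_2-1)A'$ and $(m_2-1)D>m_1(B'-E)$. Hence
$$B'-E<DB/A'.\tag{9}$$

*Step 3: ending a contest.* A member of $W_1$ can end one contest with $W_2$ and spread the effort $A$ over her other $m_2-1$ contests with that class. Her cost is unchanged. Lemma 1(2) and concavity give
$$R(A,B)>(m_2-1)\bigl[R(A',B)-R(A,B)\bigr]\ge A\,R_1(A',B).$$
By concavity again, $R(A',B)>A'R_1(A',B)$. On the other hand, (7) gives
$$R(A',B)=\int_B^{A'}R_1(s,B)\,ds\le A'R_1(A',B)\,J(A'/B).$$
Therefore $A'/B>\tau$.

Likewise, a member of $W_2$ can end one contest with $W_3$ and spread $C$ over her $m_1$ contests with $W_1$. This gives $R(C,D)>C\,R_1(B',A)$. Put $b=\max\{B',D\}$, $u=b/D$ and $\beta=b/A$. Then
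$$R(C,D)>C\,R_1(b,A).\tag{10}$$
By (8) and (9), $1\le u<1+B/A'$. Since $1+1/\tau=\tau$, it follows that
$$u<\tau,\qquad u<1+\beta.\tag{11}$$

Let $\varepsilon=b\chi(b)$, which lies in $(0,1]$ by concavity. The tangent line to $\psi$ at $b$, and integration of $\psi'/\psi^2$ over $[D,b]$ using (7), give
$$\frac{\psi(s)}{\psi(b)}\le1+\varepsilon\Bigl(\frac sb-1\Bigr)\quad(s\ge0),\qquad \frac{\psi(b)}{\psi(D)}\le1+\varepsilon J(u)\le1+\varepsilon.\tag{12}$$

*Step 4: the case $A\le3b$.* Since $A\ge D$, (12) places $\psi(A)/\psi(b)$ between $1/(1+2\varepsilon)$ and $1+2\varepsilon$. Hence
$$\kappa(b,A)\ge\frac{1+2\varepsilon}{2(1+\varepsilon)^2}\ge\frac{1+\varepsilon}{(\sqrt2+\varepsilon)^2}.$$
The last inequality holds because
$$(1+2\varepsilon)(\sqrt2+\varepsilon)^2-2(1+\varepsilon)^3=(2\sqrt2-2)\varepsilon+(4\sqrt2-5)\varepsilon^2\ge0.$$
Put $z=(1+\varepsilon)\varepsilon C/b$. By (12), $\psi(C)/\psi(D)\le1-\varepsilon^2+z$. Therefore
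$$R(C,D)\le\frac{z-\varepsilon^2}{z+2-\varepsilon^2}\le\frac{z}{(\sqrt2+\varepsilon)^2}\le\kappa(b,A)\frac{\varepsilon C}{b}=C\,R_1(b,A).$$
The second inequality is equivalent to $\bigl(z-\varepsilon(\sqrt2+\varepsilon)\bigr)^2\ge0$. This contradicts (10).

*Step 5: the case $A>3b$.* Now $\beta<1/3$. Put $\delta=D/A\le\beta$ and $P=R(A,b)$. Concavity gives $\psi(A)/\psi(b)\le1/\beta$, so $0<P\le(1-\beta)/(1+\beta)$.

Recall that $2(X-1)/(X+1)\le\log X$ for $X\ge1$. Together with (10) and (12), this gives
$$(1-P^2)\frac{\varepsilon C}b<2R(C,D)\le\log\frac{\psi(C)}{\psi(D)}\le\varepsilon\Bigl(\frac Cb-1+J(u)\Bigr).$$
Hence $P^2C>Du(1-J(u))$. Since $\gamma<4$, we have $J(u)\le(u^3-1)/3$. The function $4u-u^4$ decreases for $u\ge1$, so (11) yields
$$u(1-J(u))\ge\frac{4u-u^4}3\ge1-2\beta^2-\tfrac43\beta^3-\tfrac13\beta^4\ge1-\beta.$$
Combining this with (10) and (3), we obtain
$$R(C,D)>\frac{D(1-\beta)}{P^2}\cdot\frac{P(1+P)}{A(1-\beta)}=\delta\Bigl(1+\frac1P\Bigr)\ge\frac{2\delta}{1-\beta}\ge\frac{2\delta}{1-\delta}.\tag{13}$$

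However, (9) gives $E/B>1-\delta$. By concavity of $\psi$, the first-order conditions, (8) and (7),
$$\frac{\psi(C)}{\psi(D)}\le\frac{\chi(D)}{\chi(C)}=\frac{\lambda_3}{\lambda_2}=\frac{\kappa(x_{13},E)\chi(E)}{\kappa(A,B)\chi(B)}\le\Bigl(\frac BE\Bigr)^\gamma<(1-\delta)^{-4}.$$
Thus $R(C,D)<-2\log(1-\delta)\le2\delta/(1-\delta)$, contradicting (13). Hence $M=2$. ∎

**Proof of Proposition 2(2).** For $\phi=\phi_\gamma$ we have $-x\phi''/\phi'=\gamma x/(1+x)$. Bernoulli's inequality gives
$$\frac{x\phi'(x)}{\phi(x)}=\frac{(\gamma-1)x}{(1+x)\bigl((1+x)^{\gamma-1}-1\bigr)}\le\frac1{1+x}.$$
The expression defining the index is therefore at most $(\gamma x+2)/(1+x)\le\gamma$, and it tends to $\gamma$ as $x\to\infty$.

By (1), we can choose $u>t(\gamma)$ such that
$$\delta:=\frac{M-1}{\sum_{i=0}^{M-1}u^{-i}}<1.$$
The numbers $1-\delta u^{k-M}$, for $k=1,\dots,M$, are positive and sum to one. Choose sizes $m_k$ with sum $n$ such that $m_k/n$ tends to these numbers. Then $d_{k+1}/(d_k+1)\to u$, and Lemma 5 applies for all large $n$.

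For $M=3$, condition (1) reads $t(\gamma)^2<t(\gamma)+1$, which is $\gamma>\Gamma^*$. ∎

### Proofs of Claims from Section 3.4

**Proof of Proposition 3.** Here $\Gamma(\phi)=2$. By Propositions 1 and 2, a non-empty stable graph is $K_{a,v}$, with $a\ge v+2$ attackers and $v$ victims.

For any $a>v\ge1$, the first-order conditions for the attackers' effort $x$ and the victims' effort $y$ are
$$\frac y{(x+y)^2}=vx,\qquad\frac x{(x+y)^2}=ay.$$
Put $\rho=\sqrt{a/v}$, $p=\rho/(1+\rho)$ and $q=1-p$. As in Franke and Öztürk (2015), the solution is given by $x/y=\rho$ and $vx^2=pq$. We must show that this profile is stable exactly when
$$\Delta:=n(n+2)-8av\ge0.$$

Put $\nu=2-\rho+1/\rho$. An attacker has marginal cost $2vx$, so the surplus of each of her contests is $2p-1-2pq=-pq\nu$.

If $v=1$, then $\Delta=(a-1)(a-3)$, and $\Delta\ge0$ is necessary by Proposition 1. Steps 1–3 assume $v\ge2$.

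*Step 1: ending a contest without opening new ones.* By concavity, an attacker who ends one contest does best to treat the remaining ones equally. Write her new total as $(v-1+\xi)x$, where $\xi\ge1-v$, and put $H=(v-1)/(2p)$. Her revenue changes by
$$-(2p-1)+pq\Bigl(2\xi-\frac{\xi^2}{H+\xi/2}\Bigr),$$
and her cost falls by $pq\bigl(2(1-\xi)-(1-\xi)^2/v\bigr)$. Her gain is therefore $pq\,(\nu-F(\xi))$, where
$$F(\xi)=\frac{\xi^2}{H+\xi/2}+\frac{(1-\xi)^2}v>0.$$

Put $g=\rho\nu=1+2\rho-\rho^2$, $G=vg$ and $\xi_0=1-v\nu$. Substituting $a=v\rho^2$ and $H=(v-1)(1+\rho)/(2\rho)$ and expanding gives the identities
$$\Delta=v\bigl[2(1+\rho^2)-G(\rho^2+2\rho-1)\bigr]=(G-1)^2-1+4v(1+\rho-\rho G),\tag{14}$$
$$\nu\Bigl(H+\frac{\xi_0}2\Bigr)-\xi_0=\frac{(1+\rho)(\rho G-1-\rho)}{2\rho^2},\tag{15}$$
$$8\rho^3\Bigl[1-\nu\Bigl(v+H+\frac14\Bigr)\Bigr]=g\bigl[(3\rho+1)(2-G)-2-2g\bigr]+\frac{(3\rho+1)\Delta}v.\tag{16}$$

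*Step 2: if $\Delta<0$, the profile is unstable.* Since $\Delta$ is an integer, $\Delta\le-1$. By (14), $\rho G\ge1+\rho$, and in particular $\nu>0$.

If $v\nu\ge1$, then $F(0)=1/v\le\nu$. Otherwise $\xi_0\in(0,1)$, and (15) gives
$$F(\xi_0)\le\nu\xi_0+v\nu^2=\nu.$$
In both cases an attacker can end a contest without loss, while the victim gains. So (B) fails.

*Step 3: if $\Delta\ge0$, then $\nu<1/2$ and $F>\nu$ everywhere.* The convex quadratic $\Delta=a^2-(6v-2)a+v^2+2v$ is negative at $a=v$ and at $a=4v$. Hence $a>4v$, which gives $\rho>2$, $g<1$ and $\nu<1/2$.

If $\nu\le0$, then $F>\nu$ is immediate. Suppose that $\nu>0$, so that $2<\rho<3$. By (14),
$$G\le\frac{2(1+\rho^2)}{\rho^2+2\rho-1}\le\frac{10}7,$$
where the last inequality is equivalent to $(\rho-2)(\rho-3)\le0$. Thus $(3\rho+1)(2-G)>4>2+2g$, and (16) gives $\nu<1/(v+H+\frac14)$.

The function $F$ is convex. Since $H<v-1$,
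$$F'(\tfrac12)=\frac{H+1/8}{(H+1/4)^2}-\frac1v\ge\frac1{H+1/2}-\frac1v>0.$$
So $F$ attains its minimum at some $\xi\le1/2$. At that point, the Cauchy–Schwarz inequality gives
$$F(\xi)\ge\frac1{v+H+\xi/2}\ge\frac1{v+H+1/4}>\nu.$$

*Step 4: new contests.* Let $\Delta\ge0$ and $v\ge1$. A player with total effort $w$ can open contests only against members of her own class, whose total is also $w$. If she attacks with $z>0$ and the reply is $\theta z$, the first-order condition for the reply gives
$$\frac1{(1+\theta)^2}\le z(w+\theta z),\tag{17}$$
with equality if $\theta>0$. Her revenue $(1-\theta)/(1+\theta)$ is non-positive if $\theta\ge1$. If $\theta<1$, it is at most
$$(1-\theta^2)(wz+\theta z^2)\le wz+\tfrac25z^2,$$
because $\theta-\theta^3<2/5$.

Consider a deviation with total effort $X$ in old contests and $Z$ in new ones. The new contests add at most $wZ+\frac25Z^2$ to revenue and exactly $2XZ+Z^2$ to cost. Their net contribution is at most
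$$(w-2X)Z-\tfrac35Z^2.$$

If $X\ge w/2$, this is non-positive, so the new contests can be dropped. A unilateral deviation is then unprofitable, by concavity and the first-order conditions. An attacker who ends a contest must have $v\ge2$ in this case, and she strictly loses by Step 3.

Suppose that $X<w/2$. Put $S=0$ for a unilateral deviation, and $S=pq\nu$ for an attacker who ends a contest. Current efforts maximize the surplus of each old contest at marginal cost $2w$. The gain is therefore at most
$$S-(w-X)^2+(w-2X)Z-\tfrac35Z^2\le S-(w-X)^2+\tfrac5{12}(w-2X)^2.$$
The right side is convex in $X$. It equals $S-\frac7{12}w^2$ at $X=0$ and $S-\frac14w^2$ at $X=w/2$. This proves (U) for both classes.

For an attacker, $w^2=vpq$. If $v\ge2$, her gain from a deviation that ends a contest is at most $pq(\nu-v/4)<0$. If $v=1$ and $a\ge4$, then $X=0$ and $\nu\le1/2$, so her gain is at most $pq(\nu-\frac7{12})<0$. This proves (B) except for $K_{3,1}$.

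*Step 5: the graph $K_{3,1}$.* An attacker's payoff is $2p-1-pq=\frac72-2\sqrt3>0.035$. Her total effort satisfies $w^2=\sqrt3-\frac32$, so $w<0.4875$. Suppose that she ends her only contest and attacks a classmate with effort $z$.

By (17), the reply $y'=\theta z$ satisfies $y'(w+y')=\theta/(1+\theta)^2\le1/4$. Hence $w+y'<4/5$. With $P=1/(1+\theta)$, inequality (17) then gives $z\ge\frac54P^2$. Her revenue from this contest, less $z^2$, is at most
$$2P-1-\tfrac{25}{16}P^4\le\tfrac32\bigl(\tfrac8{25}\bigr)^{1/3}-1<0.03.$$

New contests with non-positive revenue can be dropped, and each remaining one has $P>1/2$ and $z>5/16$. With no such contest her payoff is zero. With one it is below $0.03$. With two it is below $0.06-2(5/16)^2<0$. She strictly loses in every case, so $K_{3,1}$ is stable.

Finally, $av=n^2/4-(n/2-v)^2$. So $\Delta\ge0$ is equivalent to $(n/2-v)^2\ge n(n-2)/8$, which gives the stated range of $v$. ∎
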